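\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Moeb}{Moeb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Smp}{Sp}
\newcommand{\Sy}[1]{\mathcal{S}_{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\tp}{\mathsf{T}}

\title[Haar integration by orthogonalization]
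{Haar integration on the unitary, orthogonal and symplectic groups
by Gram--Schmidt orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Collins--\'Sniady formulas for polynomial
integrals on $\U(d)$, $\Ort(d)$ and $\Smp(d)$, in every degree and every
dimension, including the character expansion of the Weingarten function.
On the image of a Young symmetrizer, Gram--Schmidt orthogonalization
shows that Gaussian moments and Haar moments differ by an explicit
scalar. The formulas then follow from Wick's theorem. The proof uses no
Schur--Weyl duality, Jucys--Murphy elements or zonal polynomials. We
also derive the cancellation of poles and the leading asymptotics for
large $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of the groups $\U(d)$, $\Ort(d)$, $\Smp(d)$, realized by
complex matrices, and let $dU$ be its Haar probability measure. The
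subject of this article is the evaluation of the moments
\begin{equation}\label{eq:moment}
\int_G U_{i_1j_1}\cdots U_{i_nj_n}\,
\overline{U_{i'_1j'_1}}\cdots\overline{U_{i'_{n'}j'_{n'}}}\ dU .
\end{equation}
For a matrix of independent Gaussian variables the same question is
answered by Wick's theorem, as a sum over pairings. Following Weingarten
\cite{Wei}, Samuel \cite{Sam} and Collins \cite{Col}, Collins and
\'Sniady \cite{CS} expressed \eqref{eq:moment} as a double sum over
permutations or pairings. Their formula holds for every $d$. Its weight,
the Weingarten function, has an explicit expansion in characters of the
symmetric group, and its leading coefficient for large $d$ is a signed
product of Catalan numbers.

The usual proof has two substantial steps. One first knows from
Schur--Weyl duality, or from its analogues due to Brauer, that
permutations or pairings span the invariant tensors. One then
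diagonalizes their Gram matrix. Collins and Matsumoto \cite{CM09} and
Matsumoto \cite{Mat} carried out the second step with spherical
functions and found the orthogonal and symplectic eigenvalues in product
form. The shortest treatment we know is that of Zinn-Justin \cite{ZJ}
(see Novak \cite{Nov} for $\U(d)$). It assumes the first step, factors
the Gram matrix in Jucys--Murphy elements, invokes their spectral
theory, and determines which tableaux survive a hyperoctahedral average.
There are other routes. Novaes \cite{Nvs} starts from the known group
integrals of Schur functions, and Dahlqvist \cite{Dah} replaces
invariant theory by stochastic calculus and the large time limit of
Brownian motion on $G$.

We replace both steps by one observation. Write a Gaussian matrix as
$X=UR$, with $U\in G$ and $R$ upper triangular. A product of tensors
$e_1\wedge\dots\wedge e_m$ is an eigenvector of every such $R$. Its
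Gaussian average is therefore its Haar average times a moment of the
diagonal of $R$. By the definition of Young symmetrizers, this
determines the Haar average of every tensor. The moments of the diagonal
are the denominators of the character expansion. Beyond linear algebra,
the argument needs only Wick's theorem, the moments of the $\chi^2$
distribution and Young's construction of the representations of the
symmetric group. It is the same for the three groups and for all $d$.
The spanning theorem and the spectrum of the Gram matrix are among its
consequences.

The ingredients are old. For a single column the observation is the
familiar Gaussian evaluation of moments on a sphere, which Collins and
Matsumoto \cite{CM26} combine with a factorization into reflections to
obtain a recursion in $d$ for $\U(d)$. Averaging products of principal
minors through Bartlett's triangular decomposition is standard in the
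theory of zonal polynomials; Takemura's treatment \cite{Tak} is the
closest precedent we know for Proposition \ref{prop:key}. We also claim
no novelty for the idea that Wick's theorem can prove the spanning
theorem; we recall such an argument for $\Ort(d)$ from \cite{KMW}. We
have not found these ideas used to obtain the full integration formulas
as below.

The integration formulas are Theorems \ref{thm:U}, \ref{thm:O} and
\ref{thm:Sp}. After each of them we identify the weight with the
Weingarten function as defined in \cite{CS}, and prove the cancellation
of poles and the asymptotics. For the asymptotics we use the known
orthogonality recursion \cite{Wei,Sam,BB,CM17}, solved at leading order
without counting paths. The cumulant estimates of \cite{CS} and its
applications to random matrices are not treated here.

\section{Integration over unitary groups}

The first two subsections serve all three groups.

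\subsection{Young symmetrizers}

For a partition $\mu\vdash k$, let $\ell(\mu)$ be its number of rows and
$\mu'$ its conjugate. We write $(i,j)\in\mu$ for the box in row $i$ and
column $j$. Number the boxes $1,\dots,k$ down successive columns. Let
$a_\mu\in\C[\Sy{k}]$ be the sum of the permutations preserving each row,
and $b_\mu$ the signed sum of those preserving each column.

We use Young's construction \cite[Lecture 4]{FH}: the left ideals
$\C[\Sy{k}]b_\mu a_\mu$ form a complete list of the irreducible modules,
without repetition. Their characters $\chi^\mu$ are real, and
$\chi^{\mu'}=\sgn\cdot\chi^\mu$. Thus the central idempotents
\[
\Pi_\mu=\frac{\chi^\mu(\id)}{k!}\sum_{\sigma\in\Sy{k}}\chi^\mu(\sigma)\,\sigma
\]
sum to $1$, and $\Pi_\mu\C[\Sy{k}]$ is the two-sided ideal generated by
$b_\mu a_\mu$. We identify an element of the group algebra with its
coefficient function.

Let $V=\C^D$, with standard basis $e_1,\dots,e_D$. A permutation
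$\sigma$ acts on $V^{\otimes k}$ by moving the factor in position $s$ to
position $\sigma(s)$. Write
$y_1\wedge\dots\wedge y_m=\sum_{\sigma\in\Sy{m}}\sgn(\sigma)\,
y_{\sigma(1)}\otimes\dots\otimes y_{\sigma(m)}$. For $\ell(\mu)\le D$
put
\[
v_\mu=(e_1\wedge\dots\wedge e_{\mu'_1})\otimes
(e_1\wedge\dots\wedge e_{\mu'_2})\otimes\cdots\ \in V^{\otimes k}.
\]
An upper triangular matrix $R$ multiplies $e_1\wedge\dots\wedge e_m$ by
$R_{11}\cdots R_{mm}$, so
\begin{equation}\label{eq:triangular}
R^{\otimes k}v_\mu=\Big(\prod_i R_{ii}^{\mu_i}\Big)v_\mu .
\end{equation}

\begin{lemma}\label{lem:young}
The space $\Pi_\mu V^{\otimes k}$ is zero if $\ell(\mu)>D$. Otherwise it
is spanned by the vectors $\sigma Y^{\otimes k}v_\mu$ with
$\sigma\in\Sy{k}$ and $Y\in M_D(\C)$.
\end{lemma}

\begin{proof}
We have $\Pi_\mu V^{\otimes k}=\C[\Sy{k}]\,b_\mu a_\mu V^{\otimes k}$.
By polarization, symmetric tensors are spanned by pure powers. Hence
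$a_\mu V^{\otimes k}$ is spanned by the elementary tensors which carry,
for each $i$, the same vector $y_i$ in all boxes of row $i$. The element
$b_\mu$ sends such a tensor to
$\bigotimes_j(y_1\wedge\dots\wedge y_{\mu'_j})$. This is zero if
$\ell(\mu)>D$. Otherwise it is $Y^{\otimes k}v_\mu$, where $Ye_i=y_i$.
\end{proof}

\subsection{Gaussian and Haar averages}

Let $\F$ be $\R$, $\C$ or the quaternions $\HH$. The group
$G=\{U\in M_d(\F):U^*U=1\}$ is respectively $\Ort(d)$, $\U(d)$ or
$\Smp(d)$. Let $X\in M_d(\F)$ have independent centered Gaussian real
coordinates, of variance $1$ if $\F=\R$ and $1/2$ otherwise.
Multiplication by an element of $G$, on either side, is a Euclidean
isometry of $M_d(\F)$ and preserves the law of $X$. We shall use Wick's
theorem: the expectation of a product of complex linear forms in
centered Gaussian variables is the sum, over all pairings of the
factors, of the products of the expectations of the pairs.

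Orthogonalizing the columns of an invertible $Y\in M_d(\F)$ gives
$Y=UR$, where $U\in G$ and $R$ is upper triangular with positive
diagonal. The entry $R_{ii}=r_i(Y)$ is the distance from column $i$ to
the span of the earlier columns (scalars act on the right). The matrix
$X$ is almost surely invertible. Conditionally on its first $i-1$
columns, $r_i(X)$ is the length of a Gaussian vector in $\F^{d-i+1}$.
So the $r_i(X)$ are independent, and the moments of the $\chi^2$
distribution give
\begin{equation}\label{eq:chi}
\E\,r_i(X)^{2m}=
\begin{cases}
\prod_{j=1}^m(d-i+2j-1) & \text{if }\F=\R,\\
\prod_{j=1}^m(d-i+j) & \text{if }\F=\C,\\
\prod_{j=1}^m(2d-2i+j+1) & \text{if }\F=\HH.
\end{cases}
\end{equation}

Let $\pi$ be a map from $M_d(\F)$ to complex square matrices which is
polynomial in the real coordinates and satisfies
$\pi(YY')=\pi(Y)\pi(Y')$. Its Haar and Gaussian averages are
\[
H=\int_G\pi(U)\,dU,\qquad A=\E\,\pi(X).
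\]

\begin{proposition}\label{prop:key}
Let $m_1,\dots,m_d\ge0$ be integers. Suppose that a vector $v$ satisfies
$\pi(R)v=\big(\prod_iR_{ii}^{m_i}\big)v$ for all upper triangular $R$
with positive diagonal. Then, for every $Y\in M_d(\F)$,
\[
A\,\pi(Y)v=z\,H\,\pi(Y)v,\qquad\text{where}\quad
z=\prod_i\E\,r_i(X)^{m_i}>0 .
\]
Both sides are multiples of $Hv$. They vanish if $\pi(U)v=cv$ for some
$U\in G$ and some scalar $c\ne1$.
\end{proposition}

\begin{proof}
Invariance gives $H\pi(U)=H$ and $A\pi(U)=A$ for $U\in G$, and $HA=A$.
By continuity we may assume that $Y=UR$ is invertible. With
$r(Y)=\prod_ir_i(Y)^{m_i}$ we get
\[
H\pi(Y)v=r(Y)\,Hv,\qquad A\pi(Y)v=r(Y)\,Av .
\]
Setting $Y=X$ in the first identity and taking expectations gives
$Av=HAv=z\,Hv$, which proves the formula. Finally, $\pi(U)v=cv$ implies
$Hv=c\,Hv$.
\end{proof}

\subsection{Integration formula}

For $\lambda\vdash n$, $\sigma\in\Sy{n}$ and
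$\bi,\bi'\in\{1,\dots,d\}^n$ put
\[
u_\lambda(d)=\prod_{(i,j)\in\lambda}(d-i+j),\qquad
\delta^\sigma_{\bi\bi'}=\prod_{s=1}^n\delta_{i_s\,i'_{\sigma(s)}} .
\]

\begin{theorem}\label{thm:U}
For all $d,n\ge1$,
\begin{equation}\label{eq:U}
\int_{\U(d)}\prod_{s=1}^nU_{i_sj_s}\overline{U_{i'_sj'_s}}\ dU
=\sum_{\sigma,\tau\in\Sy{n}}
\delta^\sigma_{\bi\bi'}\,\delta^\tau_{\bj\bj'}\Wg(\tau\sigma^{-1}),
\end{equation}
where
\begin{equation}\label{eq:WgU}
\Wg=\sum_{\lambda\vdash n,\ \ell(\lambda)\le d}
\frac{\Pi_\lambda}{u_\lambda(d)} .
\end{equation}
The moments \eqref{eq:moment} of $\U(d)$ with $n\neq n'$ are zero.
\end{theorem}

\begin{proof}
Take $V=\C^d$ and $\pi(Y)=Y^{\otimes n}\otimes\overline Y^{\otimes n}$.
The integrals in \eqref{eq:U} are the entries of $H$. Let
$\lambda,\mu\vdash n$ have at most $d$ rows. By \eqref{eq:triangular},
Proposition \ref{prop:key} applies to $v=v_\lambda\otimes v_\mu$ with
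$m_i=\lambda_i+\mu_i$. If $\mu=\lambda$, then $z=u_\lambda(d)$ by
\eqref{eq:chi}. If $\mu\ne\lambda$, some diagonal unitary matrix
multiplies $v$ by a scalar other than $1$. In both cases
\[
\big(A-u_\lambda(d)H\big)
\big(Y^{\otimes n}v_\lambda\otimes Z^{\otimes n}v_\mu\big)=0
\]
whenever $Z=\overline Y$. A polynomial in $(Y,Z)$ which vanishes for
$Z=\overline Y$ is zero, so this holds for all $Y$ and $Z$. Since $A$
and $H$ commute with $\Sy{n}\times\Sy{n}$, Lemma \ref{lem:young} shows
that $A=u_\lambda(d)H$ on the range of $\Pi_\lambda\otimes\Pi_\mu$.
Partitions with more than $d$ rows contribute nothing. Summing over
$\mu$, and then over $\lambda$, we obtain
\begin{equation}\label{eq:compareU}
(\Pi_\lambda\otimes1)A=u_\lambda(d)\,(\Pi_\lambda\otimes1)H,
\qquad H=(\Wg\otimes1)A .
\end{equation}

Let $t_\sigma\in V^{\otimes n}\otimes V^{\otimes n}$ have coordinates
$\delta^\sigma_{\bi\bi'}$, so that
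$(\sigma\otimes1)t_\tau=t_{\tau\sigma^{-1}}$. Wick's theorem says that
$A=\sum_\tau t_\tau t_\tau^{\tp}$. Hence every central
$f\in\C[\Sy{n}]$ satisfies
\begin{equation}\label{eq:centralU}
(f\otimes1)A=\sum_{\sigma,\tau}f(\tau\sigma^{-1})\,t_\sigma t_\tau^{\tp},
\end{equation}
and $f=\Wg$ gives \eqref{eq:U}. The last assertion follows from
invariance under multiplication of $U$ by scalars of modulus one.
\end{proof}

We next check that \eqref{eq:WgU} is the function of \cite{CS}. Let
$|\sigma|$ be $n$ minus the number of cycles of $\sigma$.

\begin{proposition}
The element $\Phi=\sum_\sigma d^{\,n-|\sigma|}\sigma$ equals
$\sum_{\lambda\vdash n}u_\lambda(d)\Pi_\lambda$. Thus $\Wg$ is its
inverse in the algebra
$\bigoplus_{\ell(\lambda)\le d}\Pi_\lambda\C[\Sy{n}]$. In terms of Schur
polynomials,
\[
\Wg=\frac1{(n!)^2}\sum_{\lambda\vdash n,\ \ell(\lambda)\le d}
\frac{\chi^\lambda(\id)^2}{s_\lambda(1^d)}\,\chi^\lambda .
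\]
\end{proposition}

\begin{proof}
Since $t_\sigma^{\tp}t_{\id}=d^{\,n-|\sigma|}$, we have
$At_{\id}=(\Phi\otimes1)t_{\id}$. Since $Ht_{\id}=t_{\id}$,
\eqref{eq:compareU} also gives
$At_{\id}=\sum_\lambda u_\lambda(d)(\Pi_\lambda\otimes1)t_{\id}$. For
$d\ge n$ the $t_\sigma$ are linearly independent, so
$\Phi=\sum_\lambda u_\lambda(d)\Pi_\lambda$. This identity is polynomial
in $d$, hence valid for all $d$. Frobenius' formula
$n!\,s_\lambda(1^d)=\sum_\sigma\chi^\lambda(\sigma)d^{\,n-|\sigma|}$
\cite[I.7]{Mac} now reads
$n!\,s_\lambda(1^d)=\chi^\lambda(\id)u_\lambda(d)$, which gives the last
expression.
\end{proof}

\begin{proposition}\label{prop:polesU}
Fix indices in $\{1,\dots,d_0\}$. Drop the condition
$\ell(\lambda)\le d$ from \eqref{eq:WgU} and regard the right-hand side
of \eqref{eq:U} as a rational function of $d$. At every integer
$d\ge d_0$ this function is regular and equals the integral.
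\end{proposition}

\begin{proof}
The coefficient of $1/u_\lambda(d)$ does not depend on $d$. By
\eqref{eq:centralU} it is an entry of $(\Pi_\lambda\otimes1)A$ in
dimension $d_0$. By Lemma \ref{lem:young} it is zero when
$\ell(\lambda)>d_0$. With or without the condition, only the terms with
$\ell(\lambda)\le d_0$ remain, and for these $u_\lambda(d)>0$.
\end{proof}

\subsection{Asymptotics of the Weingarten function}

Put $\kappa_k=\frac{(-1)^{k-1}}{k}\binom{2k-2}{k-1}$. The recursion for
the Catalan numbers takes the form
\begin{equation}\label{eq:catalan}
\kappa_1=1,\qquad
\kappa_k+\sum_{j=1}^{k-1}\kappa_j\kappa_{k-j}=0\quad(k\ge2).
\end{equation}
Let $\Moeb(\sigma)=\kappa_{k_1}\kappa_{k_2}\cdots$, where
$k_1,k_2,\dots$ are the cycle lengths of $\sigma$.

\begin{theorem}\label{thm:asU}
For fixed $\sigma\in\Sy{n}$ and $d\to\infty$,
\[
\Wg(\sigma)=d^{-n-|\sigma|}\big(\Moeb(\sigma)+O(d^{-2})\big).
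\]
\end{theorem}

\begin{proof}
We use induction on $n$, with $\Wg=\Moeb=1$ for $n=0$. For a function
$f$ defined in all degrees, let $f^\downarrow(\sigma)$ be its value on
the restriction of $\sigma$ to $\{1,\dots,n-1\}$ if $\sigma(n)=n$, and
zero otherwise.

Let $d\ge n$. In \eqref{eq:U} take $\bi=(\sigma(1),\dots,\sigma(n))$,
$\bi'=(1,\dots,n)$ and $\bj=\bj'=(1,\dots,n-1,s)$. The row indices
select $\sigma$. The column indices select $\tau=\id$ and, if $s<n$,
also $\tau=(s\,n)$. Sum over $1\le s\le d$. As the rows of $U$ are
orthonormal and $\Wg$ depends only on the cycle type,
\[
d\Wg(\sigma)+\sum_{s<n}\Wg\big((s\,n)\sigma\big)=\Wg^\downarrow(\sigma).
\]
Suppose that $n$ lies in a cycle of length $k$. The $k-1$ other points
$s$ of this cycle split it into cycles of lengths $j$ and $k-j$, once
for each $1\le j<k$, and lower $|\sigma|$ by one. Every other $s$ joins
two cycles and raises $|\sigma|$ by one.

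Let $(Nf)(\sigma)$ be the sum of $f((s\,n)\sigma)$ over the splitting
points $s$. The matrix $N$ does not depend on $d$, and it is nilpotent
because splitting lowers $|\sigma|$. For
$w(\sigma)=d^{\,n+|\sigma|}\Wg(\sigma)$, the recursion above and
\eqref{eq:catalan} give respectively
\[
\big(1+N+O(d^{-2})\big)w=w^\downarrow,\qquad
(1+N)\Moeb=\Moeb^\downarrow .
\]
By induction the right-hand sides differ by $O(d^{-2})$. Since $1+N$ is
invertible, $w=\Moeb+O(d^{-2})$.
\end{proof}

\section{Integration over orthogonal groups}

\subsection{Pairings}

Let $P_{2n}$ be the set of pairings of $\{1,\dots,2n\}$, and let
$p_0=\{1,2\}\cdots\{2n-1,2n\}$. The group $\Sy{2n}$ acts transitively on
$P_{2n}$. We write $\rho$ for the resulting representation on the space
$\C[P_{2n}]$, in which the pairings are orthonormal. The union of two
pairings $p,q$ is a collection of loops with an even number of points.
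Let $l(p,q)$ be $n$ minus the number of loops.

Let $V=\C^d$. For $\bi\in\{1,\dots,d\}^{2n}$, let $\delta^p_\bi$ be $1$
if $\bi$ is constant on each pair of $p$, and $0$ otherwise. Define
$T:\C[P_{2n}]\to V^{\otimes2n}$ by letting $Tp$ have coordinates
$\delta^p_\bi$. Then $\sigma T=T\rho(\sigma)$, and $U^{\otimes2n}T=T$
for $U\in\Ort(d)$. If $d\ge n$, we can choose a tuple $\bi(p)$ taking
$n$ different values on the $n$ pairs of $p$. It satisfies
$\delta^q_{\bi(p)}=\delta_{pq}$, so $T$ is then injective.

\subsection{Integration formula}

For $\lambda\vdash n$ put $2\lambda=(2\lambda_1,2\lambda_2,\dots)$ and
\[
z_\lambda(d)=\prod_{(i,j)\in\lambda}(d-i+2j-1).
\]
For a positive integer $d$, this is nonzero exactly when
$\ell(\lambda)\le d$.

\begin{theorem}\label{thm:O}
For all $d,n\ge1$,
\begin{equation}\label{eq:O}
\int_{\Ort(d)}\prod_{s=1}^{2n}U_{i_sj_s}\ dU
=\sum_{p,q\in P_{2n}}\delta^p_\bi\,\delta^q_\bj\,\langle p,\Wg q\rangle,
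\end{equation}
where
\begin{equation}\label{eq:WgO}
\Wg=\sum_{\lambda\vdash n,\ \ell(\lambda)\le d}
\frac{\rho(\Pi_{2\lambda})}{z_\lambda(d)} .
\end{equation}
Moments of odd degree are zero.
\end{theorem}

\begin{proof}
Take $\pi(Y)=Y^{\otimes2n}$, and let $\mu\vdash2n$ have at most $d$
rows. Proposition \ref{prop:key} applies to $v_\mu$ with $m_i=\mu_i$. If
$\mu=2\lambda$, then $z=z_\lambda(d)$ by \eqref{eq:chi}. If some $\mu_i$
is odd, the reflection $e_i\mapsto-e_i$ multiplies $v_\mu$ by $-1$, so
$A$ and $H$ annihilate $Y^{\otimes2n}v_\mu$. These conclusions are
polynomial identities in the real matrix $Y$, so they hold for complex
$Y$. As $A$ and $H$ commute with $\Sy{2n}$, Lemma \ref{lem:young} gives
\begin{equation}\label{eq:compareO}
\Pi_{2\lambda}A=z_\lambda(d)\,\Pi_{2\lambda}H,\qquad
\Pi_\mu H=0\ \text{ if $\mu$ has an odd part}.
\end{equation}
Wick's theorem says that $A=TT^{\tp}$. Therefore
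\begin{equation}\label{eq:operatorO}
H=\sum_{\ell(\mu)\le d}\Pi_\mu H
=\sum_{\ell(\lambda)\le d}\frac{\Pi_{2\lambda}TT^{\tp}}{z_\lambda(d)}
=T\Wg T^{\tp},
\end{equation}
which is \eqref{eq:O}. For odd degrees, replace $U$ by $-U$.
\end{proof}

\begin{remark}
Under the identification $V^{\otimes2n}\cong\End(V^{\otimes n})$, the
operator $H$ averages over conjugation by $\Ort(d)$ and $T$ is the
representation of the Brauer algebra. So \eqref{eq:operatorO} is also
the formula of \cite{CS} for the conditional expectation. Since $H$
fixes every invariant tensor, it proves that the tensors $Tp$ span the
invariants. The same remark applies to the other two groups.
\end{remark}

In \cite{CS} the Weingarten function is defined through the Gram matrix
$\Phi_d=T^{\tp}T$, whose entries are $d^{\,n-l(p,q)}$, and the
denominators are quotients of character sums. Both descriptions follow
from \eqref{eq:compareO}.

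\begin{proposition}\label{prop:gramO}
The character of $\rho$ is $\sum_{\lambda\vdash n}\chi^{2\lambda}$, and
$\Phi_d=\sum_{\lambda\vdash n}z_\lambda(d)\rho(\Pi_{2\lambda})$. Thus
$\Wg$ is the pseudo-inverse of $\Phi_d$, and its inverse if $d\ge n$.
Moreover
\begin{equation}\label{eq:ratio}
z_\lambda(d)=
\frac{\sum_{\sigma\in\Sy{2n}}d^{\,n-l(\sigma p_0,p_0)}\chi^{2\lambda}(\sigma)}
{\sum_{\sigma:\ \sigma p_0=p_0}\chi^{2\lambda}(\sigma)} .
\end{equation}
\end{proposition}

\begin{proof}
The identities are polynomial in $d$, so we may assume $d\ge n$.
Multiply \eqref{eq:compareO} on the right by $T$, use $HT=T$ and
$AT=T\Phi_d$, and cancel the injective map $T$ on the left. We find that
$\rho(\Pi_{2\lambda})\Phi_d=z_\lambda(d)\rho(\Pi_{2\lambda})$, and that
$\rho(\Pi_\mu)=0$ if $\mu$ has an odd part. This proves the formula for
$\Phi_d$.

Let $\mu=2\lambda$. By Lemma \ref{lem:young} and Proposition
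\ref{prop:key} (extended to complex $Y$ as before), the range of
$T\rho(\Pi_\mu)=H\Pi_\mu T$ lies in $\C[\Sy{2n}]Hv_\mu$. This is a
quotient of the irreducible module $\C[\Sy{2n}]b_\mu a_\mu$, because
$v_\mu\in b_\mu a_\mu V^{\otimes2n}$. So $\chi^\mu$ occurs at most once
in $\rho$. To see that it occurs, let $p$ pair each box $(i,2j-1)$ of
$\mu$ with $(i,2j)$. Then
\[
(\Pi_\mu Tp)^{\tp}v_\mu=(Tp)^{\tp}v_\mu
=\prod_j\|e_1\wedge\dots\wedge e_{\lambda'_j}\|^2>0 .
\]

Finally, \eqref{eq:ratio} is the $(p_0,p_0)$ entry of
$\Phi_d\,\rho(\Pi_\mu)=z_\lambda(d)\rho(\Pi_\mu)$. Its denominator is a
positive multiple of $\|\rho(\Pi_\mu)p_0\|^2$, which is nonzero because
$p_0$ generates $\C[P_{2n}]$.
\end{proof}

\begin{proposition}\label{prop:polesO}
Proposition \ref{prop:polesU} holds for \eqref{eq:O} and \eqref{eq:WgO}
in place of \eqref{eq:U} and \eqref{eq:WgU}.
\end{proposition}

\begin{proof}
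The coefficient of $1/z_\lambda(d)$ does not depend on $d$. It is an
entry of $T\rho(\Pi_{2\lambda})T^{\tp}=\Pi_{2\lambda}A$ in dimension
$d_0$, so it is zero when $\ell(\lambda)>d_0$. The remaining
denominators are positive for $d\ge d_0$.
\end{proof}

\subsection{Asymptotics of the Weingarten function}

If the loops formed by $p$ and $q$ have $2k_1,2k_2,\dots$ points, put
$\Moeb(p,q)=\kappa_{k_1}\kappa_{k_2}\cdots$.

\begin{theorem}\label{thm:asO}
For fixed $p,q\in P_{2n}$ and $d\to\infty$,
\[
\langle p,\Wg q\rangle=d^{-n-l(p,q)}\big(\Moeb(p,q)+O(d^{-1})\big).
\]
\end{theorem}

\begin{proof}
Since $\Wg$ commutes with $\rho$, we may take $q=p_0$. Put
$W(p)=\langle p,\Wg p_0\rangle$ and $M(p)=\Moeb(p,p_0)$, both equal to
$1$ for $n=0$. Now let $f^\downarrow(p)$ be the value of $f$ on $p$ with
the pair $\{2n-1,2n\}$ removed, and zero if $p$ does not contain that
pair.

Let $d\ge n$. In \eqref{eq:O} take $\bi=\bi(p)$ and
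$\bj=(1,1,\dots,n-1,n-1,s,s)$. The column indices select $p_0$ and, if
$s<n$, also $(a\ 2n)p_0$ for $a=2s-1$ and $a=2s$. Summing over
$1\le s\le d$ gives
\[
d\,W(p)+\sum_{a\le2n-2}W\big((a\ 2n)p\big)=W^\downarrow(p).
\]
List the points of the loop through $2n$ in cyclic order as
$x_1,y_1,\dots,x_k,y_k$, where $\{x_j,y_j\}\in p_0$ and $y_k=2n$. For
$j<k$, the choice $a=y_j$ splits this loop into loops with $2j$ and
$2(k-j)$ points, while $a=x_j$ leaves it a single loop. A point $a$
outside the loop joins it to another one.

Let $N$ again be the nilpotent operator which sums over the splitting
choices. For $w(p)=d^{\,n+l(p,p_0)}W(p)$, the recursion and
\eqref{eq:catalan} give
\[
\big(1+N+O(d^{-1})\big)w=w^\downarrow,\qquad (1+N)M=M^\downarrow .
\]
Since $1+N$ is invertible, induction on $n$ yields $w=M+O(d^{-1})$.
\end{proof}

\section{Integration over symplectic groups}

Represent each quaternion by a complex block
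$\left(\begin{smallmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{smallmatrix}\right)$,
and let $J\in M_{2d}(\C)$ be block diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
$M_d(\HH)=\{Y\in M_{2d}(\C):YJ=J\overline Y\}$, and
\begin{equation}\label{eq:realform}
M_{2d}(\C)=M_d(\HH)\oplus\sqrt{-1}\,M_d(\HH).
\end{equation}
The group $\Smp(d)$ consists of the unitary matrices with
$UJU^{\tp}=J$. The conjugate of an entry of $U$ is another entry up to
sign, so it suffices to integrate products of entries.

Let $V=\C^{2d}$. For $p=\sigma p_0$ and $\bi\in\{1,\dots,2d\}^{2n}$ put,
with the sign convention of \cite{Dah},
\[
\varepsilon^p_\bi=\sgn(\sigma)\prod_{s=1}^n
J_{i_{\sigma(2s-1)}\,i_{\sigma(2s)}} .
\]
This does not depend on the choice of $\sigma$: reversing a pair changes
the sign of both factors, and exchanging two pairs changes neither. In
this section $Tp\in V^{\otimes2n}$ has coordinates $\varepsilon^p_\bi$.
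We have $\sigma T=\sgn(\sigma)\,T\rho(\sigma)$, and hence
$\Pi_{\mu'}T=T\rho(\Pi_\mu)$.

\begin{theorem}\label{thm:Sp}
For all $d,n\ge1$,
\begin{equation}\label{eq:Sp}
\int_{\Smp(d)}\prod_{s=1}^{2n}U_{i_sj_s}\ dU
=\sum_{p,q\in P_{2n}}\varepsilon^p_\bi\,\varepsilon^q_\bj\,
\langle p,\Wg^{\Smp}q\rangle,
\end{equation}
where
\begin{equation}\label{eq:WgSp}
\Wg^{\Smp}=(-1)^n\sum_{\lambda\vdash n,\ \lambda_1\le d}
\frac{\rho(\Pi_{2\lambda})}{z_\lambda(-2d)} .
\end{equation}
Moments of odd degree are zero.
\end{theorem}

\begin{proof}
Take $\pi(Y)=Y^{\otimes2n}$, and let $\mu\vdash2n$ have at most $2d$
rows. An upper triangular quaternionic matrix with positive diagonal
$r_1,\dots,r_d$ is an upper triangular complex matrix with diagonal
$r_1,r_1,\dots,r_d,r_d$. So Proposition \ref{prop:key} applies to
$v_\mu$ with $m_j=\mu_{2j-1}+\mu_{2j}$. By \eqref{eq:realform} its
conclusions extend to all $Y\in M_{2d}(\C)$. By Lemma \ref{lem:young},
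$\Pi_\mu A=z\,\Pi_\mu H$.

For $|\alpha_j|=1$, the matrix
$\diag(\alpha_1,\bar\alpha_1,\dots,\alpha_d,\bar\alpha_d)\in\Smp(d)$
multiplies $v_\mu$ by $\prod_j\alpha_j^{\mu_{2j-1}-\mu_{2j}}$. Hence
$\Pi_\mu H=0$ unless $\mu_{2j-1}=\mu_{2j}$ for all $j$. In that case
$\mu=(2\lambda)'$ with $\lambda_1\le d$, we have $m_j=2\lambda'_j$, and
\eqref{eq:chi} gives
\[
z=\prod_{(i,j)\in\lambda}(2d-2j+i+1)=(-1)^nz_\lambda(-2d).
\]
The block form of $X$ shows that $\E\,X_{ij}X_{i'j'}=J_{ii'}J_{jj'}$, so
$A=TT^{\tp}$ by Wick's theorem. Summing over $\mu$ gives
$H=T\Wg^{\Smp}T^{\tp}$, which is \eqref{eq:Sp}. For odd degrees, replace
$U$ by $-U$.
\end{proof}

This is the precise form of the rule in \cite{CS} that the symplectic
formulas arise from the orthogonal ones by changing the sign of the
dimension (compare \cite{Mat}). The dimension in question is the matrix
size $2d$.

\begin{corollary}
\begin{enumerate}
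\item The Gram matrix $T^{\tp}T$ equals $(-1)^n\Phi_{-2d}$, and
$\Wg^{\Smp}$ is its pseudo-inverse.
\item For indices in $\{1,\dots,2d_0\}$ and $d\ge d_0$, the condition
$\lambda_1\le d$ may be dropped from \eqref{eq:WgSp}, in the sense of
Proposition \ref{prop:polesU}.
\item As $d\to\infty$,
\[
\langle p,\Wg^{\Smp}q\rangle
=(2d)^{-n-l(p,q)}\big(|\Moeb(p,q)|+O(d^{-1})\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Each loop contributes a factor $\pm2d$ to $(Tp)^{\tp}Tq$, with a
sign independent of $d$. So the identity is polynomial in $d$, and we
may assume $d\ge n$. A tuple with values $2s-1,2s$ on the $s$th pair of
$p$ shows that $T$ is then injective. The relation $UJU^{\tp}=J$ gives
$HT=T$. Multiplying $\Pi_\mu A=z\,\Pi_\mu H$ by $T$ and cancelling as in
Proposition \ref{prop:gramO}, we get
\[
\rho(\Pi_{2\lambda})\,T^{\tp}T=(-1)^nz_\lambda(-2d)\,\rho(\Pi_{2\lambda}).
\]
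Now sum over $\lambda$ and use Proposition \ref{prop:gramO}. The claim
on the pseudo-inverse follows since $z_\lambda(-2d)\ne0$ exactly when
$\lambda_1\le d$.

(2) Up to sign, the coefficient of $1/z_\lambda(-2d)$ is an entry of
$\Pi_{(2\lambda)'}A$ for $\Smp(d_0)$. By Lemma \ref{lem:young} it is
zero when $\lambda_1>d_0$.

(3) Theorem \ref{thm:asO} gives the leading term at infinity of the
rational function
$\sum_\lambda\langle p,\rho(\Pi_{2\lambda})q\rangle/z_\lambda(x)$. Put
$x=-2d$ and note that $\Moeb(p,q)$ has sign $(-1)^{l(p,q)}$.
\end{proof}

\section{Examples}

Let $n=2$. For $\U(d)$ the two denominators are $\E\,r_1^4=d(d+1)$ and
$\E\,r_1^2r_2^2=d(d-1)$. For $d\ge2$ we get
\[
\Wg=\frac{\id+(1\,2)}{2d(d+1)}+\frac{\id-(1\,2)}{2d(d-1)}
=\frac{d\cdot\id-(1\,2)}{d(d^2-1)} .
\]

For $\Ort(d)$ they are $d(d+2)$ and $d(d-1)$. There are three pairings.
All entries of $\rho(\Pi_{(4)})$ equal $1/3$, and
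$\rho(\Pi_{(2,2)})=1-\rho(\Pi_{(4)})$. For $d\ge2$ and $p\ne q$ we get
\[
\langle p,\Wg p\rangle=\frac{d+1}{d(d-1)(d+2)},\qquad
\langle p,\Wg q\rangle=\frac{-1}{d(d-1)(d+2)},
\]
in agreement with the table in \cite{CS}. For $d=1$ only $\lambda=(2)$
contributes. All nine entries of $\Wg$ are then $1/9$, and \eqref{eq:O}
returns $\int_{\Ort(1)}U_{11}^4\,dU=1$.

For $\Smp(d)$ with $d\ge2$, substituting $-2d$ gives
\[
\langle p,\Wg^{\Smp}p\rangle=\frac{2d-1}{4d(d-1)(2d+1)},\qquad
\langle p,\Wg^{\Smp}q\rangle=\frac{1}{4d(d-1)(2d+1)} .
\]
For $\bi=\bj=(1,2,1,2)$ the three numbers $\varepsilon^p_\bi$ are
$1,0,-1$. So \eqref{eq:Sp} gives
$\int_{\Smp(d)}|U_{11}|^4\,dU=\frac1{d(2d+1)}$. The pole at $d=1$ has
cancelled, and the value there is the correct one, $1/3$.

\end{document}
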